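\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[left=1.2in,right=1.2in,top=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\S{\mathbb{S}}
\def\D{\mathbb{D}}
\def\H{\mathbb{H}}
\def\Z{\mathbb{Z}}
\def\cB{\mathcal{B}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\dist{\operatorname{dist}}

\title[Short proofs for half-harmonic maps]{Short proofs of non-degeneracy and
stability for half-harmonic maps from $\R$ to $\S$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deng, Sun and Wei showed that every finite energy half-harmonic map from $\R$ to
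$\S$ is non-degenerate. They also showed that the energy deficit controls the
distance to these maps uniformly in degree one, but only locally in higher degree.
We give short proofs of all these theorems. Non-degeneracy is read off from a
formula showing that the linearized operator sees only the negative Fourier modes.
Stability follows from a global fact: a map of degree $d\ge1$ is a Blaschke product
times a map whose energy is at most $2^d$ times the deficit. This lowers the
constant in degree one from $36$ to $5$ and makes the local constant explicit. In
every degree $d\ge2$ we find maps whose deficit tends to zero while their distance
to the Blaschke products does not.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main results}
Harmonic maps from a surface are the model case of a conformally invariant
variational problem. Their one-dimensional counterparts are the half-harmonic maps
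of Da Lio and Rivi\`ere \cite{DR}. When the target is the unit circle
$\S\subset\C$, these are the critical points of
\begin{equation}\label{energy}
\|u\|^2:=\frac1{4\pi^2}\iint_{\R\times\R}\frac{|u(x)-u(y)|^2}{|x-y|^2}\,dx\,dy .
\end{equation}
We write $\dot H^{1/2}(\R)$ for the functions with $\|u\|<\infty$, and
$a\wedge b=\Im(\bar ab)$. The Euler--Lagrange equation is
$(-\Delta)^{1/2}u\wedge u=0$. Let $\H$ be the upper half plane and let $\cB_d$,
$d\ge0$, be the set of Blaschke products
\begin{equation}\label{psi}
\psi(x)=e^{i\vartheta}\prod_{k=1}^d\frac{x-\alpha_k}{x-\bar\alpha_k},
\qquad \vartheta\in\R,\quad\alpha_k\in\H .
\end{equation}
Millot and Sire \cite[Theorem 4.25]{MS} proved that the half-harmonic maps in
$\dot H^{1/2}(\R;\S)$ are exactly the maps \eqref{psi} and their complex
conjugates.

The linearized operator at such a map $u$ is
\[
L_uv=(-\Delta)^{1/2}u\wedge v+(-\Delta)^{1/2}v\wedge u ,
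\]
and $\ker L_u$ consists of the $v\in\dot H^{1/2}(\R;\C)$ with $\Re(\bar uv)=0$ and
$L_uv=0$. The map $u$ is non-degenerate if every such $v$ is the velocity of a
curve of half-harmonic maps through $u$. Sire, Wei and Zheng \cite{SWZ} proved this
in degree $\pm1$, and Lenzmann and Schikorra \cite{LS} treated the maps
$(x-i)^d/(x+i)^d$. The general case is the first main theorem of Deng, Sun and Wei
\cite{DSW}.

\begin{theorem}\label{thm:nondeg}
Every half-harmonic map $u\in\dot H^{1/2}(\R;\S)$ is non-degenerate, and
$\dim_\R\ker L_u=2|\deg u|+1$. If
$u=e^{i\vartheta}\prod_j\big(\frac{x-\alpha_j}{x-\bar\alpha_j}\big)^{d_j}$ with
distinct $\alpha_j\in\H$, then
\[
\ker L_u=iu\cdot\operatorname{span}_\R\Big\{1,\ \Re\frac1{(x-\bar\alpha_j)^s},\
\Im\frac1{(x-\bar\alpha_j)^s}\ :\ 1\le s\le d_j\Big\}.
\]
\end{theorem}

Complex conjugation reverses the degree, preserves \eqref{energy}, and takes
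$\ker L_u$ to $\ker L_{\bar u}$. From now on we therefore consider only
$\deg u\ge0$.

The other theorems of \cite{DSW} concern the deficit
\[
D(u)=\|u\|^2-\deg u\ \ge0 .
\]
They ask whether it controls $\dist(u,\cB_d)=\inf_{\psi\in\cB_d}\|u-\psi\|$. The
same question for harmonic maps into $\S^2$ was answered in degree one by
Bernand-Mantel, Muratov and Simon \cite{BMS}, with a simpler proof in \cite{HZ},
and in general degree by Rupflin \cite{R}. We derive the positive results of
\cite{DSW} from one global estimate. Put
\[
\tau(\alpha,\beta)=\Big|\frac{\alpha-\beta}{\alpha-\bar\beta}\Big|,\qquad
\ell(\alpha,\beta)=\log\frac1{1-\tau(\alpha,\beta)^2},\qquad
\ell_\psi=\max_{j,k}\ell(\alpha_j,\alpha_k).
\]
Here $\tau$ is the pseudo-hyperbolic metric. Up to a bounded error, $\ell_\psi$ is
the hyperbolic diameter of the zero set of $\psi$.

\begin{theorem}\label{thm:global}
If $u\in\dot H^{1/2}(\R;\S)$ has degree $d\ge1$, there is $\psi\in\cB_d$ with
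\[
\|u\bar\psi\|^2\le2^dD(u)\qquad\text{and}\qquad
\|u-\psi\|^2\le\big[1+2^{d+1}d\,(1+2\ell_\psi)\big]D(u).
\]
In particular, $D(u)=0$ only if $u\in\cB_d$.
\end{theorem}

When $d=1$ we have $\ell_\psi=0$. This gives \cite[Theorem 1.3]{DSW}, with $5$ in
place of $36$.

\begin{theorem}\label{thm:one}
If $u\in\dot H^{1/2}(\R;\S)$ has degree $1$, there is $\psi\in\cB_1$ with
$\|u-\psi\|^2\le5D(u)$.
\end{theorem}

By \cite[Theorem 1.4]{DSW}, no uniform linear estimate holds in degree two. We
prove that in higher degree there is not even a modulus of continuity.

\begin{theorem}\label{thm:counter}
Let $d\ge2$ and $0<t\le\pi$. There are maps $u_n\in\dot H^{1/2}(\R;\S)$ of degree
$d$ with $D(u_n)\to0$ and
\[
0<\liminf_{n\to\infty}\dist(u_n,\cB_d)\le\limsup_{n\to\infty}\dist(u_n,\cB_d)\le t .
\]
In particular, for every $M$ some $u$ of degree $d$ satisfies
$\dist(u,\cB_d)^2>MD(u)$.
\end{theorem}

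What remains true is the local estimate \cite[Theorem 1.5]{DSW}.

\begin{theorem}\label{thm:local}
Let $d\ge1$, let $\Omega\subset\H$ be compact, and let $\Omega'\subset\H$ be a
neighbourhood of $\Omega$. There are $\delta,C>0$, depending only on $d$, $\Omega$
and $\Omega'$, for which the following holds. Suppose $u\in\dot H^{1/2}(\R;\S)$ has
degree $d$ and $\|u-\psi_0\|^2\le\delta$ for some $\psi_0\in\cB_d$ with all zeros
in $\Omega$. Then some $\psi\in\cB_d$ with all zeros in $\Omega'$ satisfies
$\|u-\psi\|^2\le CD(u)$.
\end{theorem}

Since $t$ may be small in Theorem \ref{thm:counter}, the pair $(\delta,C)$ cannot
be independent of $\Omega$ when $d\ge2$. The stability theorems of \cite{DSW} have
recently been applied to $W^{s,1/s}$ energies by Martino, Mazowiecka and Schikorra
\cite{MMS}.

\subsection{Comments on the proofs}
We work on the circle, where $D$ is a quadratic form in the negative Fourier
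coefficients.

The proof of Theorem \ref{thm:nondeg} in \cite{DSW} uses a linearized Hopf
differential, two reflection arguments and an analysis at infinity. We replace
these by the identity \eqref{factor}, which says that the quadratic form of $-L_u$
is $D$ itself. Elements of the kernel then have no negative frequencies, and
clearing a denominator turns them into real trigonometric polynomials. The model
for this identity is the classical fact that Jacobi fields along holomorphic maps
of the sphere are holomorphic; see \cite{GW,CLW}.

For stability we divide $u$ by a M\"obius factor placed at a zero of its harmonic
extension. This at most doubles the deficit. That observation is due to \cite{DSW},
where it is one step in an induction on the local estimate for $\|u-\psi\|$. Most
of the work there goes into carrying closeness, the position of the zeros and the
constant Fourier mode through the induction. Our point is that none of these has to
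be carried. We divide $d$ times, with no smallness assumption, and reach degree
zero, where the deficit is the whole energy. The exact identity \eqref{distance}
then converts the quotient into a difference. Earlier decompositions of
circle-valued maps into M\"obius factors and a controlled remainder can be found in
\cite{BMRS,M}.

The mechanism behind Theorem \ref{thm:counter} also comes from \cite{DSW}: a
logarithmic phase rotates one bubble against a distant one at small cost. There the
rotation is infinitesimal, and the nearest Blaschke product is identified with two
applications of the implicit function theorem and a $5\times5$ Gram matrix found by
computer algebra. We rotate by a fixed angle, so the nearest Blaschke product never
has to be found.

Apart from textbook facts, the only result we quote is the classification in
\cite{MS}. As in \cite{DSW}, it tells us that the map in Theorem \ref{thm:nondeg}
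has the form \eqref{psi}. We use it nowhere else.

\subsection{Structure of the paper}
Section \ref{sec:pre} fixes notation. Section \ref{sec:nondeg} proves Theorem
\ref{thm:nondeg} and does not use Lemma \ref{lem:osc}. Section \ref{sec:stab}
proves Theorems \ref{thm:global}, \ref{thm:one} and \ref{thm:local}, and Section
\ref{sec:counter} proves Theorem \ref{thm:counter}.

\section{Preliminaries}\label{sec:pre}

\subsection{From the line to the circle}
Let $\D$ be the unit disc and $m$ the normalized arc length on
$\S=\{z=e^{i\theta}\}$. For $f=\sum_{k\in\Z}c_kz^k$ set
$\Lambda f=\sum|k|c_kz^k$ and
\[
\|f\|^2=\iint\frac{|f(\xi)-f(\eta)|^2}{|\xi-\eta|^2}\,dm(\xi)\,dm(\eta)
=\sum_{k}|k||c_k|^2 .
\]
The degree of $u=\sum c_kz^k\in H^{1/2}(\S;\S)$ is the integer
\begin{equation}\label{degree}
\deg u=\sum_kk|c_k|^2=\frac1\pi\int_\D G_x\wedge G_y\,dx\,dy ,
\end{equation}
where $G\in H^1(\D;\C)$ is any function with trace $u$; see
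\cite[Chapter 12]{BM}. The second equality holds for every complex-valued trace, by
Stokes' theorem and density. Accordingly we extend the deficit to all
$f\in H^{1/2}(\S;\C)$ by
\begin{equation}\label{deficit}
D(f)=\sum_k(|k|-k)|c_k|^2=2\sum_{k<0}|k||c_k|^2 .
\end{equation}
We write $F,U,W$ for the harmonic extensions of $f,u,w$. Since
$\|f\|^2=\frac1{2\pi}\int_\D|\nabla F|^2$ and
$D(f)=\frac2\pi\int_\D|\partial_{\bar z}F|^2$, the seminorm, the deficit and the
degree are invariant under automorphisms of $\D$.

The Cayley map $\mathfrak C(x)=(x-i)/(x+i)$ identifies $H^{1/2}(\S)$ with
$\dot H^{1/2}(\R)$. It preserves the seminorm and the degree, and
$(-\Delta)^{1/2}(f\circ\mathfrak C)=|\mathfrak C'|\,(\Lambda f)\circ\mathfrak C$.
Thus the linearized equation on $\R$ becomes
\[
L_uv:=\Lambda u\wedge v+\Lambda v\wedge u=0
\]
on $\S\setminus\{1\}$. It then holds on all of $\S$. Indeed, $u$ is smooth, so
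$L_uv\in H^{-1/2}(\S)$, and no nonzero distribution supported at a point lies in
$H^{-1/2}(\S)$. It is therefore enough to prove the theorems on the circle.

\subsection{Blaschke products and harmonic measures}
For $a\in\D$ let
\[
\phi_a(z)=\frac{z-a}{1-\bar az},\qquad
d\omega_a=|\phi_a'|\,dm=\frac{1-|a|^2}{|z-a|^2}\,dm .
\]
Then $F(a)=\int f\,d\omega_a$. In the disc, $\tau(a,b)=|\phi_a(b)|$ and $\cB_d$
consists of the maps $B=\gamma\prod_{k=1}^d\phi_{a_k}$ with $|\gamma|=1$. On $\S$
we have $z\phi_a'/\phi_a=|\phi_a'|$. Hence
\begin{equation}\label{rho}
\Lambda B=-i\partial_\theta B=\rho B,\qquad\text{where}\quad
\rho\,dm=\sum_{k=1}^d\omega_{a_k},
\end{equation}
and $\|B\|^2=\deg B=d$.

We shall use the quantity that defines Garsia's norm on BMO,
\[
\sigma_a(f)=\Big(\int|f-F(a)|^2\,d\omega_a\Big)^{1/2}.
\]
It is a seminorm in $f$, and
\begin{equation}\label{garsia}
\sigma_a(u)^2=1-|U(a)|^2\qquad\text{if }|u|=1 .
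\end{equation}
The next lemma is standard.

\begin{lemma}\label{lem:osc}
Let $f\in H^{1/2}(\S;\C)$ and $a,b\in\D$. Then
\[
\sigma_a(f)\le\|f\|,\qquad|F(a)-F(b)|^2\le2\ell(a,b)\|f\|^2,\qquad
\lim_{|a|\to1}\sigma_a(f)=0 .
\]
\end{lemma}

\begin{proof}
By invariance we may take $a=0$ in the two inequalities. The first is then
$\sum_{k\ne0}|c_k|^2\le\|f\|^2$. The second follows from
\[
|F(b)-F(0)|^2\le\Big(\sum_{k\ne0}|c_k||b|^{|k|}\Big)^2
\le2\|f\|^2\sum_{k\ge1}\frac{|b|^{2k}}k .
\]
For the limit, use
$|\phi_a(\xi)-\phi_a(\eta)|^2=|\phi_a'(\xi)||\phi_a'(\eta)||\xi-\eta|^2$ to write
\[
\sigma_a(f)^2=\frac12\iint\frac{|f(\xi)-f(\eta)|^2}{|\xi-\eta|^2}\,
|\phi_a(\xi)-\phi_a(\eta)|^2\,dm(\xi)\,dm(\eta).
\]
If $a\to\zeta\in\S$, then $\phi_a\to-\zeta$ pointwise on $\S\setminus\{\zeta\}$,
and dominated convergence applies.
\end{proof}

\section{Non-degeneracy}\label{sec:nondeg}

Fix $B=\gamma\prod_{k=1}^d\phi_{a_k}$. The tangent fields along $B$ are the
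functions $v=ihB$ with $h\in H^{1/2}(\S;\R)$.

\begin{lemma}\label{lem:factor}
For such $v$,
\begin{equation}\label{factor}
L_Bv=-\Im\big(\bar B\,(\Lambda+i\partial_\theta)v\big),\qquad
\int h\,L_Bv\,dm=-D(v),
\end{equation}
where the integral is the pairing of $H^{1/2}$ with $H^{-1/2}$. Consequently
$L_Bv=0$ if and only if $v$ has no negative frequencies.
\end{lemma}

\begin{proof}
By \eqref{rho}, $\Lambda B\wedge v=\rho h$ and
$-i\bar B\partial_\theta v=\partial_\theta h+i\rho h$. Hence
$\Lambda B\wedge v=-\Im(\bar B\,i\partial_\theta v)$. Adding
$\Lambda v\wedge B=-\Im(\bar B\Lambda v)$ gives the first formula. The operator
$\Lambda+i\partial_\theta$ multiplies $z^k$ by $|k|-k$, and $h\bar B=i\bar v$. This
gives the second formula.

If $v$ has no negative frequencies, the first formula shows that $L_Bv=0$. If
$L_Bv=0$, the second shows that $D(v)=0$, so $v$ has no negative frequencies.
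\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:nondeg}}]
Let $q=\prod_{k=1}^d(1-\bar a_kz)$, so that $B=\gamma z^d\bar q/q$ on $\S$. If
$v=ihB\in\ker L_B$, then
\[
q^2v=i\gamma z^d\,|q|^2h
\]
has no negative frequencies. So $|q|^2h$ has no frequencies below $-d$. It is real,
so it has none above $d$ either. Therefore $\dim_\R\ker L_B\le2d+1$.

Conversely, let $p$ be a polynomial of degree at most $d$. For small real $t$ the
polynomial $q+tp$ has no zero in $\overline\D$, so
\[
B_t=\gamma z^d\,\frac{\overline{q+tp}}{q+tp}\in\cB_d,\qquad
\frac{d}{dt}\Big|_{t=0}B_t=-2iB\,\Im\frac pq\quad\text{on }\S .
\]
This velocity is tangent. It has no negative frequencies, because no $B_t$ has any,
so it lies in $\ker L_B$. It vanishes only if the holomorphic function $p/q$ is
real on $\S$, that is, only if $p\in\R q$. The velocities thus form a space of real
dimension $(2d+2)-1$, which must be all of $\ker L_B$.

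Finally, the quotients $p/q$ are the rational functions whose poles on the Riemann
sphere are among those of $B$, counted with multiplicity. In the variable $x$ they
form the complex span of $1$ and the $(x-\bar\alpha_j)^{-s}$ with $1\le s\le d_j$.
Taking imaginary parts gives the stated formula.
\end{proof}

\section{Stability}\label{sec:stab}

In this section $u$ and $w$ belong to $H^{1/2}(\S;\S)$. We first record the effect
of removing one M\"obius factor.

\begin{lemma}\label{lem:divide}
For every $a\in\D$ we have $\deg(u\bar\phi_a)=\deg u-1$ and
\[
D(u)\le D(u\bar\phi_a)\le2D(u)+2|U(a)|^2 .
\]
If $\deg u\ne0$, then $U$ has a zero in $\D$.
\end{lemma}

\begin{proof}
Composing with $\phi_a^{-1}$, we may assume $a=0$. If $u=\sum c_kz^k$, then
$c_0=U(0)$, $\sum|c_k|^2=1$ and $u\bar z=\sum c_kz^{k-1}$. The degree formula
follows from \eqref{degree}. The inequalities follow from
\[
D(u\bar z)=2\sum_{k\le0}(|k|+1)|c_k|^2=D(u)+2\sum_{k<0}|c_k|^2+2|c_0|^2 .
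\]
By \eqref{garsia} and Lemma \ref{lem:osc}, $|U(a)|\to1$ as $|a|\to1$. So if $U$ has
no zero, then $\inf_\D|U|>0$, and $G=U/|U|$ is an $H^1$ extension of $u$. As $G$
takes values in $\S$, its Jacobian vanishes, and $\deg u=0$ by \eqref{degree}.
\end{proof}

The distance to a Blaschke product is the deficit plus a weighted $L^2$ term.

\begin{lemma}\label{lem:distance}
If $\deg u=d$ and $B\in\cB_d$ has zeros $a_1,\dots,a_d$, then
\begin{equation}\label{distance}
\|u-B\|^2=D(u)+\sum_{k=1}^d\int|u-B|^2\,d\omega_{a_k}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{rho} and $\int\rho\,dm=d$,
\[
\|u-B\|^2=\|u\|^2+d-2\Re\int\rho\,\bar uB\,dm
=D(u)+\int(2-2\Re\bar uB)\,\rho\,dm .
\]
Since $|u|=|B|=1$, we have $2-2\Re\bar uB=|u-B|^2$.
\end{proof}

\begin{proof}[{\bf Proof of Theorems \ref{thm:global} and \ref{thm:one}}]
Apply Lemma \ref{lem:divide} $d$ times, each time at a zero of the harmonic
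extension of the current map. We obtain
\[
u=Bw,\qquad B=\prod_{k=1}^d\phi_{a_k},\qquad\deg w=0,\qquad
\|w\|^2=D(w)\le2^dD(u).
\]
It remains to rotate $B$. Let $\mu=\frac1d\sum_k\omega_{a_k}$ and
$M=\int w\,d\mu$, and write $M=\gamma|M|$ with $|\gamma|=1$. Since $|M|\le1$ and
the mean is the best constant approximation in $L^2(\mu)$,
\[
\int|w-\gamma|^2d\mu=2-2|M|\le2(1-|M|^2)=2\int|w-M|^2d\mu\le2\int|w-W(a_1)|^2d\mu .
\]
By Lemma \ref{lem:osc},
\[
\int|w-W(a_1)|^2d\omega_{a_k}=\sigma_{a_k}(w)^2+|W(a_k)-W(a_1)|^2
\le(1+2\ell_B)\|w\|^2 .
\]
As $|u-\gamma B|=|w-\gamma|$, identity \eqref{distance} gives
\begin{equation}\label{product}
\|u-\gamma B\|^2\le D(u)+2d\,(1+2\ell_B)\|w\|^2 .
\end{equation}
So $\psi=\gamma B$ satisfies both estimates of Theorem \ref{thm:global}. Theorem
\ref{thm:one} is the case $d=1$.
\end{proof}

For the local theorem we only need to locate the zeros of $B$.

\begin{lemma}\label{lem:zeros}
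Let $A$ and $B$ be finite Blaschke products, and let $u=Bw$. At every zero
$a\in\D$ of $B$,
\[
|A(a)|^2\le\|w\|^2+2\|u-A\| .
\]
\end{lemma}

\begin{proof}
Since $\int B\,d\omega_a=B(a)=0$, we have $U(a)=\int B\,(w-W(a))\,d\omega_a$. Hence
$|U(a)|\le\sigma_a(w)\le\|w\|$. By \eqref{garsia}, $\sigma_a(u)$ and $\sigma_a(A)$
are at most $1$, and
\[
|A(a)|^2-|U(a)|^2=\sigma_a(u)^2-\sigma_a(A)^2\le2\sigma_a(u-A)\le2\|u-A\| .\qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:local}}]
Choose $\kappa\in(0,1)$ so small that the compact set
\[
K=\Big\{a:\min_{b\in\Omega}\tau(a,b)\le\kappa\Big\}
\]
lies in $\Omega'$. Then choose $\delta>0$ with
$2^d\delta+2\sqrt\delta\le\kappa^{2d}$.

Let $b_1,\dots,b_d\in\Omega$ be the zeros of $\psi_0$, and let $\psi$ be given by
Theorem \ref{thm:global}. By \eqref{distance}, $D(u)\le\|u-\psi_0\|^2\le\delta$, so
$\|u\bar\psi\|^2\le2^d\delta$. At each zero $a$ of $\psi$, Lemma \ref{lem:zeros}
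gives
\[
\prod_{k=1}^d\tau(a,b_k)^2=|\psi_0(a)|^2\le2^d\delta+2\sqrt\delta\le\kappa^{2d}.
\]
Hence $a\in K$. The theorem follows with
$C=1+2^{d+1}d\,(1+2\max_{K\times K}\ell)$.
\end{proof}

\section{A counterexample in higher degree}\label{sec:counter}

\begin{proof}[{\bf Proof of Theorem \ref{thm:counter}}]
For $0<r<1$ put $\lambda=\log\frac1{1-r^2}$ and
\[
b_k=re^{2\pi i(k-1)/d},\qquad B=\prod_{k=1}^d\phi_{b_k},\qquad
h(z)=\frac t\lambda\log\frac1{|1-rz|}.
\]
On $\S$ let $w=e^{ih}$ and $u=Bw$. All limits below are taken as $r\to1$.

On $\S$ we have $h=\frac t\lambda\sum_{k\ge1}\frac{r^k}{2k}(z^k+\bar z^k)$, so
$\|h\|^2=t^2/(2\lambda)$. Also $\deg w=0$ and $\|w\|\le\|h\|$. Lemma
\ref{lem:divide}, applied to each factor of $B$, gives $\deg u=d$ and
\[
D(u)\le D(w)=\|w\|^2\le\frac{t^2}{2\lambda}\to0 .
\]
The function $h$ is harmonic, with $h(b_1)=t$ and $h(b_k)\to0$ for $k\ge2$. Since
$|W(b)-e^{ih(b)}|\le\sigma_b(h)\le\|h\|$ for every $b\in\D$, we get
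\begin{equation}\label{phases}
W(b_1)\to e^{it},\qquad W(b_k)\to1\quad(k\ge2).
\end{equation}
The upper bound in the theorem now follows from \eqref{distance}:
\[
\|u-B\|^2=D(u)+\sum_{k=1}^d\big(2-2\Re W(b_k)\big)\to2-2\cos t\le t^2 .
\]

For the lower bound, suppose that along some sequence $r\to1$ there are
$A=A_r\in\cB_d$ with $\|u-A\|\to0$. By Lemma \ref{lem:zeros}, $A(b_k)\to0$ for each
$k$. So $A$ has a zero $a_k$ with $\tau(a_k,b_k)\to0$. Since $\tau(b_j,b_k)\to1$
for $j\ne k$, the points $a_1,\dots,a_d$ are eventually distinct. They are then all
the zeros of $A$.

The automorphism $\phi_{a_k}\circ\phi_{b_k}^{-1}$ is a unimodular multiple of
$\phi_s$, where $s=\phi_{b_k}(a_k)\to0$, and $\phi_s(z)\to z$ uniformly on $\S$.
Hence $\phi_{a_k}$ is uniformly within $o(1)$ of a unimodular multiple of
$\phi_{b_k}$. Multiplying over $k$, we find $\gamma=\gamma_r\in\S$ with
$\sup_\S|A-\gamma B|\to0$. By \eqref{distance} applied to $A$, for each $k$,
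\[
|W(a_k)-\gamma|\le\int|u-\gamma B|\,d\omega_{a_k}
\le\|u-A\|+\sup_\S|A-\gamma B|\to0 .
\]
Moreover $W(a_k)-W(b_k)\to0$ by Lemma \ref{lem:osc}. Thus $W(b_1)-W(b_2)\to0$,
which contradicts \eqref{phases} because $e^{it}\ne1$. Any sequence $r_n\to1$ now
gives the maps $u_n$.
\end{proof}

\begin{remark}
Inequality \eqref{product} holds, with a suitable $\gamma$, for every factorization
$u=Bw$ with $B\in\cB_d$ and $\deg w=0$. In the example, $\ell_B=2\lambda+O(1)$ and
$D(u)\le\|w\|^2\le t^2/(2\lambda)$, while $\dist(u,\cB_d)$ stays away from zero. So
for $d\ge2$ the factor $1+2\ell_B$ in \eqref{product} cannot be replaced by one
that is $o(\ell_B)$ as $\ell_B\to\infty$.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{BMRS} L. Berlyand, P. Mironescu, V. Rybalko and E. Sandier,
\emph{Minimax critical points in Ginzburg--Landau problems with semi-stiff boundary
conditions: existence and bubbling}, Comm. Partial Differential Equations 39
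(2014), 946--1005.

\bibitem{BMS} A. Bernand-Mantel, C. B. Muratov and T. M. Simon,
\emph{A quantitative description of skyrmions in ultrathin ferromagnetic films and
rigidity of degree $\pm1$ harmonic maps from $\R^2$ to $\S^2$}, Arch. Ration. Mech.
Anal. 239 (2021), 219--299.

\bibitem{BM} H. Brezis and P. Mironescu, \emph{Sobolev Maps to the Circle},
Progr. Nonlinear Differential Equations Appl. 96, Birkh\"auser, 2021.

\bibitem{CLW} G. Chen, Y. Liu and J. Wei, \emph{Nondegeneracy of harmonic maps from
$\R^2$ to $\S^2$}, arXiv:1806.04131.

\bibitem{DR} F. Da Lio and T. Rivi\`ere, \emph{Three-term commutator estimates and
the regularity of $1/2$-harmonic maps into spheres}, Anal. PDE 4 (2011), 149--190.

\bibitem{DSW} B. Deng, L. Sun and J. Wei, \emph{Non-degeneracy and quantitative
stability of half-harmonic maps from $\R$ to $\S$}, Adv. Math. 420 (2023), 108979;
arXiv:2107.08521.

\bibitem{GW} R. Gulliver and B. White, \emph{The rate of convergence of a harmonic
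map at a singular point}, Math. Ann. 283 (1989), 539--549.

\bibitem{HZ} J. Hirsch and K. Zemas, \emph{A note on a rigidity estimate for degree
$\pm1$ conformal maps on $\S^2$}, Bull. Lond. Math. Soc. 54 (2022), 256--263.

\bibitem{LS} E. Lenzmann and A. Schikorra, \emph{On energy-critical half-wave maps
into $\S^2$}, Invent. Math. 213 (2018), 1--82.

\bibitem{MMS} D. Martino, K. Mazowiecka and A. Schikorra, \emph{On minimizing
$W^{s,1/s}$-maps between circles}, arXiv:2606.15713.

\bibitem{MS} V. Millot and Y. Sire, \emph{On a fractional Ginzburg--Landau equation
and $1/2$-harmonic maps into spheres}, Arch. Ration. Mech. Anal. 215 (2015),
125--210.

\bibitem{M} P. Mironescu, \emph{Profile decomposition and phase control for
circle-valued maps in one dimension}, C. R. Math. Acad. Sci. Paris 353 (2015),
1087--1092.

\bibitem{R} M. Rupflin, \emph{Sharp quantitative rigidity results for maps from
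$S^2$ to $S^2$ of general degree}, arXiv:2305.17045.

\bibitem{SWZ} Y. Sire, J. Wei and Y. Zheng, \emph{Nondegeneracy of half-harmonic
maps from $\R$ into $\S^1$}, Proc. Amer. Math. Soc. 146 (2018), 5263--5268.

\end{thebibliography}

\end{document}
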